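\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\lo}{\underline{\ell}}
\newcommand{\hi}{\bar{\ell}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\tp}{\theta^{\mathrm{pure}}}
\newcommand{\tm}{\theta^{\mathrm{mix}}}

\begin{document}
\title{The Best Equilibrium of the One-Shot Crowdfunding Game}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Privately informed agents decide whether to pledge for a common value good, which is delivered to the pledgers only if there are enough of them. Arieli, Koren and Smorodinsky computed how often a large crowd decides correctly, assuming binary signals and symmetric play. We drop both assumptions. For binary signals we find the exact optimum over all equilibria. At every moderate or expensive price it strictly exceeds their bound. Unless it is best never to fund, it is attained by an explicit finite committee, with everyone else pledging blindly. For arbitrary signals we determine when information can be fully aggregated and when the symmetric bound holds for all equilibria, and we show that computing the optimum is NP-hard. We also find the maximal market penetration for every signal distribution.
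\end{abstract}

\section{Introduction}

In an all-or-nothing crowdfunding campaign a backer pays only if enough others pledge. This protects her against bad products, and so it tempts her to pledge against her own information. The more backers yield to the temptation, the less the outcome says about the product.

Arieli, Koren and Smorodinsky \cite{AKS18}, henceforth AKS, capture this tension in the \emph{crowdfunding game}. A product is good with probability $\mu$ and is offered at price $\tau$, and each player has a binary signal of accuracy $p$. They evaluate a campaign in two ways:
\begin{itemize}
\item The \emph{correctness index} is the probability that a good product is funded or a bad one is rejected.
\item The \emph{participation index} is the expected share of players who end up paying.
\end{itemize}
Their main result concerns prices at which a player with a low signal would not buy outright. For such prices they find that the symmetric equilibrium of a large game, with the best threshold, has correctness
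\begin{equation}\label{eq:aks}
1-\frac{1-p}{p}\,\frac{1-\tau}{\tau}\,\mu .
\end{equation}
This paper asks what the game can achieve when every equilibrium and every signal distribution is allowed.

\subsection{Main findings}

\begin{itemize}
\item For binary signals we compute the correctness index over all equilibria (Theorem \ref{thm:binary}). It is strictly larger than \eqref{eq:aks}, and the error probability can be smaller by an arbitrarily large factor. For each number of refusals that the campaign tolerates, only two committees need be considered, and both are symmetric.
\item For arbitrary signals we extend \eqref{eq:aks} to symmetric play, and show that any improvement comes from a finite committee. Correctness can approach one if and only if bad news can be arbitrarily strong (Theorem \ref{thm:general}). We also identify exactly the signal distributions for which asymmetry never helps (Theorem \ref{thm:iff}).
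\item The binary solution does not extend to all signals. With three signals symmetric committees may be suboptimal, and with finitely many signals the index is NP-hard to compute (Theorem \ref{thm:hard}).
\item The participation index has a simple formula, valid for all signals and all equilibria (Theorem \ref{thm:part}).
\end{itemize}

\subsection{Related Literature}

The game was introduced in \cite{AKS17} and extended to general priors and prices in \cite{AKS18}. Amir, Hoter and Koren \cite{AHK} test it experimentally, and report that the journal version \cite{AKS24} adds endogenous prices and welfare.\footnote{Our comparisons are with the statements in \cite{AKS18}. We did not have access to the full text of \cite{AKS24}.} Our treatment of large symmetric equilibria follows the indifference argument of AKS. Their tables already contain finite games whose correctness exceeds \eqref{eq:aks}.

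Uninformed pledging appears in several related models. Brown and Davies \cite{BD} call the incentive behind it the loser's blessing. In Ellman and Hurkens \cite{EH} the entrepreneur also chooses the return, and informative bidding by a vanishing fraction of the crowd achieves the first best when information is free. Our price is fixed. Axelson and Makarov \cite{AM} show that surplus in a financing market can fall as the market grows. Ban and Koren \cite{BK} study sequential fundraising, in which early players may invest unconditionally and delegate the decision to a few later ones. Equilibria in which only some members act on their signals are also familiar in voting \cite{Per}. Thus delegation itself is not new. Our contribution is to determine the optimal equilibrium.

The role of unbounded signals parallels Smith and S{\o}rensen \cite{SS} on herding and Duggan and Martinelli \cite{DM} on unanimous juries. Our comparisons of committees count sign changes in the manner of Karlin \cite{Kar}. Tsitsiklis and Athans \cite{TA} prove hardness results for decentralized detection, where there are no incentive constraints.

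Section \ref{sec:model} sets up the game and Section \ref{sec:results} states the results. Section \ref{sec:small} gives a numerical illustration and Section \ref{sec:conc} concludes. Full proofs are in Appendix \ref{sec:proofs}.

\section{The Crowdfunding Game}\label{sec:model}

The state is $H$ with probability $\mu\in(0,1)$ and $L$ otherwise. The product is worth $1$ in state $H$ and $0$ in state $L$, and its price is $\tau\in(0,1)$. Each of $n$ players observes a signal and then contributes or refuses. If at least $B\in\{1,\dots,n\}$ players contribute, each contributor gets the value minus $\tau$. All other payoffs are zero. The campaign therefore tolerates $d=n-B$ refusals.

Write $P_H$ and $P_L$ for probabilities given the state. Signals are conditionally i.i.d., and their two laws are distinct and mutually absolutely continuous. We identify a signal with its likelihood ratio $\ell=dP_H/dP_L$, whose support has endpoints $0\le\lo<1<\hi\le\infty$. In AKS the only values are $\lo=(1-p)/p$ and $\hi=1/\lo$. Put
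\[
\kappa=\frac{\mu(1-\tau)}{(1-\mu)\tau},\qquad c=\kappa\lo .
\]

Fix a strategy profile. Let $u_i$ and $v_i$ be the probabilities that player $i$ refuses in states $H$ and $L$. She is a \emph{follower} if $v_i=0$ and is \emph{active} otherwise. The active players form the \emph{committee}. Let $D$ count all refusals, let $D_{-i}$ count those of players other than $i$, and set
\[
x=P_H(D\le d),\quad y=P_L(D\le d),\quad x_i=P_H(D_{-i}\le d),\quad y_i=P_L(D_{-i}\le d).
\]
The profile is \emph{non-trivial} if $x>0$. The payoff from contributing has the sign of $\kappa\ell x_i-y_i$. Hence a non-trivial profile is a Bayes--Nash equilibrium exactly when each player contributes above, and refuses below, the cutoff
\begin{equation}\label{eq:cutoff}
t_i=\frac{y_i}{\kappa x_i}.
\end{equation}
In such an equilibrium $u_i\le v_i$ for all $i$, so $t_i\le1/\kappa$. An active player has $t_i\ge\lo$, that is, $y_i\ge cx_i$.

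The moderate and expensive prices of AKS are those with $c<1$. \emph{We assume $c<1$ throughout, except in Theorem \ref{thm:part}.} When $c>1$, everyone is a follower in every non-trivial equilibrium.

\subsection{Performance Measures}

The correctness and the participation of a profile are
\[
\theta=\mu x+(1-\mu)(1-y),\qquad
R=\frac1n\sum_i\big[\mu(1-u_i)x_i+(1-\mu)(1-v_i)y_i\big].
\]
Let $\Theta_n$ and $R_n$ be their suprema over all thresholds and \emph{all} equilibria with $n$ players. Let $\Theta=\lim_n\Theta_n$, which exists by Theorem \ref{thm:general}. Our benchmarks are
\[
\theta_s=1-\lo\,\frac{1-\tau}{\tau}\,\mu,\qquad \theta_0=\max\{1-\mu,\theta_s\}.
\]
The first generalizes \eqref{eq:aks}. The second also allows for the trivial equilibrium, in which nobody contributes. In the AKS model they coincide when $\tau\ge1-p$.

\subsection{The role of followers}

A follower is insured by the whole committee, whereas a member is insured only by the other members. A follower may therefore be willing to ignore a signal on which a member acts.

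\begin{example}
Take the AKS model with $\mu=\tau=\frac12$, $n\ge3$ and $B=n-1$. Let three players act on their signals and let the rest be followers. The cutoffs \eqref{eq:cutoff} of a member and of a follower are, respectively,
\[
\lo\,\frac{1+p}{2-p}\in(\lo,1)\qquad\text{and}\qquad \lo\,\frac{(1-p)(1+2p)}{p(3-2p)}<\lo .
\]
So this is an equilibrium. Its error probability is $(1-p)^2(1+2p)$, against $(1-p)/(2p)$ in \eqref{eq:aks}. The ratio of the two tends to zero as $p\to1$.
\end{example}

\section{Asymptotic Results}\label{sec:results}

\subsection{Binary Signals}

Suppose that there are two signals, and that the low one has probability $u$ in state $H$ and $v$ in state $L$, with $0<u<v<1$. The AKS model has $u=1-p$ and $v=p$. A player is \emph{sincere} if she refuses exactly on the low signal. A \emph{$\phi$-mixer} contributes on the high signal and refuses on the low one with probability $\phi\in(0,1)$.

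Write $\Phi_d(j,q)=\Pr(\Bin(j,q)\le d)$. For $d\ge0$ let
\[
k_d=\min\{j:\ \Phi_d(j,v)<c\,\Phi_d(j,u)\},
\]
and let $\phi_d$ be the unique solution in $(0,1)$ of $\Phi_d(k_d,\phi v)=c\,\Phi_d(k_d,\phi u)$. The \emph{pure committee} consists of $k_d$ sincere players. The \emph{mixed committee} consists of $k_d+1$ players who are all $\phi_d$-mixers. With $d$ refusals tolerated, their correctness is
\begin{align*}
\tp_d&=\mu\,\Phi_d(k_d,u)+(1-\mu)\big(1-\Phi_d(k_d,v)\big),\\
\tm_d&=\mu\,\Phi_d(k_d+1,\phi_du)+(1-\mu)\big(1-\Phi_d(k_d+1,\phi_dv)\big).
\end{align*}

\begin{theorem}\label{thm:binary}
Let signals be binary.
\begin{enumerate}
\item Every equilibrium of every game with $n-B=d$ has correctness at most $\max\{\theta_0,\tp_d,\tm_d\}$.
\item The correctness index is
\[
\Theta=\max_{d\ge0}\ \max\{1-\mu,\ \tp_d,\ \tm_d\},\qquad\text{and}\qquad\Theta>\theta_s .
\]
Moreover, $\Theta_n=\Theta$ for all large $n$. If $\Theta>1-\mu$, this value is attained by one fixed pure or mixed committee, all other players being followers.
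\item For $d\ge1$, both $\tp_d$ and $\tm_d$ are at most $\theta_0+(1-\mu)\sqrt{v/((1-v)d)}$.
\end{enumerate}
\end{theorem}

By part 3, once one committee is found to beat $\theta_0$, only an explicit finite range of $d$ remains to be checked.

\medskip\noindent
{\bf Proof Outline of Theorem \ref{thm:binary}:} In an equilibrium that beats $\theta_0$, high signals always contribute, and all mixers use the same probability. If the committee has more than $k_d+1$ members, we remove mixers and restore the indifference of the remaining ones. This does not lower correctness. A committee of size $k_d+1$ that beats $\theta_0$ is in turn dominated by a lottery between the pure and the mixed committee. Finally, \eqref{eq:aks} is beaten because a member's own refusal lowers $y$ by a polynomially small amount, while $1-x$ is exponentially small.

\subsection{General Signals}

\begin{theorem}\label{thm:general}
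For every signal distribution:
\begin{enumerate}
\item The best correctness over thresholds and symmetric equilibria tends to $\theta_0$.
\item $\Theta=\lim_n\Theta_n$ exists and equals $\sup_n\Theta_n$. If $\Theta>\theta_0$, one fixed committee, joined by followers, attains $\Theta$ for all large $n$.
\item If $P_L(\ell=\lo)>0$, as with any finite signal space, then $\Theta>\theta_s$.
\item $\Theta=1$ if and only if $\lo=0$.
\end{enumerate}
\end{theorem}

In particular, arbitrarily strong good news does not suffice for aggregation. The next result says when the symmetric value cannot be improved.

\begin{theorem}\label{thm:iff}
Fix the signal distribution. Then $\Theta=\theta_0$ for all $(\mu,\tau)$ with $c<1$ if and only if
\begin{equation}\label{eq:star}
\lo\,P_H(\ell>t)\le t\,P_L(\ell>t)\qquad\text{for all }t\ge\lo .
\end{equation}
\end{theorem}

Condition \eqref{eq:star} is automatic if $\lo=0$. It also holds if $\lo>0$ and $\log\ell$ has a log-concave density under $P_L$. In that case the hazard rate of $\log\ell$ is nondecreasing, so $E_L[\ell/t\mid\ell>t]\le E_L[\ell/\lo]=1/\lo$.

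One might hope that, as in Theorem \ref{thm:binary}, the best committee is always symmetric and easy to describe. This is false.

\begin{theorem}\label{thm:hard}
There are a prior, a price and a distribution with three signals for which $\Theta>1-\mu$, although for every $n$ and $B$, every equilibrium whose active players share one strategy has correctness at most $1-\mu$. Given rational $\mu,\tau$ and a finite signal distribution with rational probabilities, deciding whether $\Theta>1-\mu$ is NP-hard.
\end{theorem}

\subsection{Participation}

For market penetration, asymmetry brings no gain in the limit.

\begin{theorem}\label{thm:part}
For every signal distribution, prior and price,
\[
\lim_nR_n=\sup_nR_n=\mu\sup_{0<t\le1/\kappa}\Big[P_H(\ell\ge t)+\frac{1-\tau}{\tau}\,t\,P_L(\ell\ge t)\Big],
\]
and symmetric equilibria approach this value.
\end{theorem}

In the AKS model with $c<1$ the value is
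\[
\max\Big\{\mu\Big(1+\frac{1-p}{p}\frac{1-\tau}{\tau}\Big),\ \min\Big\{\frac{\mu p}{\tau},\ \mu p+(1-\mu)(1-p)\Big\}\Big\}.
\]
For some parameters this corrects the formulas in \cite{AKS18}. At $(\mu,p,\tau)=(0.2,0.75,0.5)$ it gives $0.3$ where theirs give $0.267$. Their own computation for $n=1000$ and $B=240$ gives $0.298$.

\section{Crowdfunding with small committees}\label{sec:small}

The table lists the first candidates of Theorem \ref{thm:binary} for the leading example of AKS, $\mu=\tau=0.5$ and $p=0.75$. Entries are rounded, and no proof relies on them.
\begin{center}
\begin{tabular}{|c|ccccccc|}
\hline
$d$&0&1&2&3&4&5&6\\ \hline
$k_d$&2&3&4&6&7&8&10\\
$\phi_d$&0.698&0.855&0.956&0.885&0.947&0.994&0.942\\
$\tp_d$&0.750&0.844&0.844&0.896&0.872&0.837&0.886\\
$\tm_d$&0.727&0.831&0.883&0.888&0.901&0.908&0.899\\ \hline
\end{tabular}
\end{center}
Here \eqref{eq:aks} equals $0.833$. Nine almost sincere players, with threshold $B=n-5$, reduce the error of an arbitrarily large crowd from $16.7\%$ to $9.2\%$.

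\section{Concluding remarks}\label{sec:conc}

The failure of aggregation found by AKS holds in every equilibrium as long as bad news is bounded. Its size depends on the equilibrium, and with binary signals it is smallest when a fixed group screens the product for everyone else. Our results concern the best equilibrium, and do not say how a crowd would coordinate on it. Also, the instances in Theorem \ref{thm:hard} have extreme prices and small margins, so efficient approximation of $\Theta$ is not ruled out.

\begin{thebibliography}{99}
\bibitem{AHK} D. Amir, B. Hoter and M. Koren. Strategic behavior in crowdfunding: insights from a large-scale online experiment. arXiv:2510.14872, 2025.
\bibitem{AKS17} I. Arieli, M. Koren and R. Smorodinsky. The crowdfunding game. arXiv:1710.00319, 2017.
\bibitem{AKS18} I. Arieli, M. Koren and R. Smorodinsky. The one-shot crowdfunding game. arXiv:1805.11872, 2018.
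\bibitem{AKS24} I. Arieli, M. Koren and R. Smorodinsky. Information aggregation in large collective purchases. \emph{Economic Theory} 78:295--345, 2024.
\bibitem{AM} U. Axelson and I. Makarov. Informational black holes in financial markets. Working paper, London School of Economics, 2020.
\bibitem{BK} A. Ban and M. Koren. Sequential fundraising and mutual insurance. arXiv:2005.10711, 2020.
\bibitem{BD} D. C. Brown and S. W. Davies. Financing efficiency of securities-based crowdfunding. \emph{Review of Financial Studies} 33:3975--4023, 2020.
\bibitem{DM} J. Duggan and C. Martinelli. A Bayesian model of voting in juries. \emph{Games and Economic Behavior} 37:259--294, 2001.
\bibitem{EH} M. Ellman and S. Hurkens. The limits of crowdfunding with common values. BSE Working Paper 1477, 2025.
\bibitem{GJ} M. R. Garey and D. S. Johnson. \emph{Computers and Intractability}. Freeman, 1979.
\bibitem{Kar} S. Karlin. \emph{Total Positivity}. Stanford University Press, 1968.
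\bibitem{Per} N. Persico. Committee design with endogenous information. \emph{Review of Economic Studies} 71:165--191, 2004.
\bibitem{SS} L. Smith and P. S{\o}rensen. Pathological outcomes of observational learning. \emph{Econometrica} 68:371--398, 2000.
\bibitem{TA} J. N. Tsitsiklis and M. Athans. On the complexity of decentralized decision making and detection problems. \emph{IEEE Transactions on Automatic Control} 30:440--446, 1985.
\end{thebibliography}

\appendix
\section{Missing Proofs}\label{sec:proofs}

Put $w=(1-\mu)/\mu$ and call $W=x-wy$ the \emph{value} of a profile, so that $\theta=1-\mu+\mu W$. The benchmarks $\theta_s$ and $\theta_0$ correspond to the values $1-wc$ and $\bar W=\max\{0,1-wc\}$. We have
\begin{equation}\label{eq:value}
W=x(1-wc)+w(cx-y)\le\bar W+w(cx-y).
\end{equation}
Thus $W>\bar W$ requires $y<cx$. An active player in a non-trivial equilibrium has $y_i\ge cx_i\ge cx$, and so
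\begin{equation}\label{eq:pivot}
cx-y\le y_i-y=v_iP_L(D_{-i}=d).
\end{equation}

We use two standard facts about a sum of independent Bernoulli variables. Its law is log-concave. If its variance is $\sigma^2>0$, each atom is at most $1/\sigma$. The latter follows by Fourier inversion, since the characteristic function has modulus at most $e^{-2\sigma^2s^2/\pi^2}$ for $|s|\le\pi$.

\subsection{Auxiliary lemmas}

\begin{lemma}\label{lem:follow}
An equilibrium with $y<cx$ remains an equilibrium, with the same $x$ and $y$, when followers are added or deleted and $d$ is held fixed.
\end{lemma}
\begin{proof}
The cutoffs of active players do not change, and a follower's cutoff is $y/(\kappa x)<\lo$. The threshold stays positive, since at most $d$ active players would give $x=y=1$.
\end{proof}

\begin{lemma}\label{lem:mlr}
Suppose that all players use cutoff strategies.
\begin{enumerate}
\item If $D'$ counts the refusals in some set of players, then $\lambda(j)=P_L(D'=j)/P_H(D'=j)$ is nondecreasing on the support of $D'$.
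\item If $\lo>0$, $\hi<\infty$ and $x>0$, the number $t_i$ in \eqref{eq:cutoff} satisfies $t_i\le\hi\,y/(cx)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Players with $v_i\in\{0,1\}$ only shift $D'$, so ignore them for now. The ratio $P(D'=j+1)/P(D'=j)$ equals $e_{j+1}/e_j$, where $e_j$ is the elementary symmetric polynomial in the odds of refusal. This ratio is homogeneous of degree one. It is nondecreasing in each variable, since $e_j^2\ge e_{j-1}e_{j+1}$ in the remaining variables. Passing from $H$ to $L$ multiplies each of the odds by a factor in $[1,M]$, where $M=\hi/\lo$. Therefore $\lambda(j)\le\lambda(j+1)\le M\lambda(j)$, which gives part 1.

For part 2 take $D'=D_{-i}$ and $r=y_i/x_i=E_H[\lambda(D')\mid D'\le d]$. We claim that $P_L(D'<d)\ge(r/M)P_H(D'<d)$. This is clear if $\{D'<d\}$ or $\{D'=d\}$ is null. Otherwise, by log-concavity, the law of $D'+1$ given $D'<d$ stochastically dominates that of $D'$ given $D'\le d$. Hence
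\[
r\le E_H[\lambda(D'+1)\mid D'<d]\le M\,E_H[\lambda(D')\mid D'<d],
\]
which is the claim. Since $1-v_i\ge(1-u_i)/M$ and $v_i\ge u_i$,
\[
y=(1-v_i)y_i+v_iP_L(D'<d)\ge\frac rM\big[(1-u_i)x_i+u_iP_H(D'<d)\big]=\frac{c\,t_i}{\hi}\,x.\qedhere
\]
\end{proof}

Let $Q$ be the right-continuous quantile function of $\ell$ under $P_L$, and let $\Lambda(z)=\int_0^zQ$. A cutoff strategy is determined by $v_i$ and has $u_i=\Lambda(v_i)$. Note that $\Lambda(z)<z$ on $(0,1)$. The next lemma does not need $c<1$.

\begin{lemma}\label{lem:sym}
Let $q'\in(0,1)$, $\Lambda(q')<q<q'$ and $d=\lfloor qn\rfloor$. For large $n$ there is a symmetric equilibrium with $v_i\le q'$ and $t_i\le Q(q')$, in which $1-x$ is exponentially small in $n$.
\end{lemma}
\begin{proof}
If all players use the cutoff strategy with $v_i=z$, then \eqref{eq:cutoff} equals
\[
t(z)=\frac{\Phi_d(n-1,z)}{\kappa\,\Phi_d(n-1,\Lambda(z))},
\]
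which is continuous on $[0,q']$. By the law of large numbers $t(q')\to0<Q(q')$. So for large $n$ there is a least $z\in[0,q']$ with $t(z)\le Q(z)$. If $z>0$ then also $t(z)\ge Q(z-)$. Hence $z$ defines an equilibrium. As $u_i\le\Lambda(q')<q$, Hoeffding's inequality bounds $1-x$.
\end{proof}

\subsection{Proofs for general signals}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We first show that for each $\eta>0$, equilibria with $W\ge\bar W+w\eta$ have boundedly many active players. By \eqref{eq:value} such an equilibrium has $cx-y\ge\eta$, so $c>0$. By \eqref{eq:pivot}, every active player has $v_i\ge\eta$ and $P_L(D_{-i}=d)\ge\eta$. All cutoffs are at most some $t^*<\hi$: take $t^*=1/\kappa$ if $\hi=\infty$, and otherwise take $t^*=\hi(1-\eta/c)$, by Lemma \ref{lem:mlr}. Thus $v_i\le v^*:=P_L(\ell\le t^*)<1$. If $N$ players are active, the bound on atoms gives $(N-1)\eta(1-v^*)\le\eta^{-2}$, as required.

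\emph{Part 1.} A symmetric equilibrium with $y<cx$ has $n$ active players. So the upper limit is at most $\theta_0$. The equilibria of Lemma \ref{lem:sym} have $x\to1$ and $y\le y_i\le\kappa Q(q')$, and $\kappa Q(q')\to c$ as $q'\to0$. Together with the trivial equilibrium, this gives the matching lower limit.

\emph{Part 2.} If $\sup_n\Theta_n\le\theta_0$, part 1 suffices. Otherwise take equilibria whose correctness tends to the supremum and delete their followers. Their sizes are bounded, so along a subsequence $n$ and $d$ are constant and all $v_i$ converge. As $x$ is bounded away from zero, the cutoffs converge too. The equilibrium conditions $P_L(\ell<t_i)\le v_i\le P_L(\ell\le t_i)$ survive in the limit. So the supremum is attained, and by Lemma \ref{lem:follow} it is attained for all larger $n$.

\emph{Part 3.} Here $\lo>0$. Apply Lemma \ref{lem:sym} with $q'<P_L(\ell=\lo)$, so that $t_i\le\lo$. The players are active, since otherwise $t_i=1/\kappa>\lo$. Thus $y_i=cx_i\to c\in(0,1)$. A union bound gives $v_i\ge(1-y_i)/n$, and unimodality gives $P_L(D_{-i}=d)\ge\min\{y_i,1-y_i\}/n$. Hence $y\le c-b/n^2$ for some $b>0$ and all large $n$. Since $1-x$ is exponentially small, eventually $W>1-wc$. Now use $\Theta=\sup_n\Theta_n$.

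\emph{Part 4.} If $\lo=0$ then $\theta_0=1$. If $\lo>0$, then either $\Theta=\theta_0<1$ or $\Theta$ is attained. No profile has correctness one, because $x=1$ implies $y=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
Assume \eqref{eq:star} and take a non-trivial equilibrium. By \eqref{eq:value} it suffices to show that $y\ge cx$. If all $v_i\in\{0,1\}$ then $x=y=1$. Otherwise, Lemma \ref{lem:mlr} gives $E_H[D\mid D\le d]\le E_L[D\mid D\le d]$. So some player with $0<v_i<1$ is, given success, at least as likely to contribute in state $H$ as in state $L$. That is, $(1-u_i)x_i/x\ge(1-v_i)y_i/y$. By \eqref{eq:star} at $t=t_i$ we have $\lo(1-u_i)\le t_i(1-v_i)$; contributions at $\ell=t_i$ preserve this inequality because $\lo<1$. Therefore
\[
\frac yx\ge\kappa t_i\,\frac{1-v_i}{1-u_i}\ge c .
\]

Conversely, suppose that $a=P_H(\ell>t)/P_L(\ell>t)>t/\lo$ for some $t\ge\lo>0$. Choose $\mu$ and $\tau$ so that $\kappa=1/(ta)$ and $w=1/c$. Then $c<1$ and $\bar W=0$. For $n=B=2$, contributing exactly when $\ell>t$ is an equilibrium. It has $y/x=a^{-2}<c$, so $W>0$.
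\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
Given integers $3\le A_1<\dots<A_M<T$, put $\delta=1/(20T^2)$ and $\varepsilon=\delta/T$. Let $A_0=b_0=1$ and
\[
b_j=b_{j-1}\,\frac{A_{j-1}-\varepsilon A_j}{(1-\varepsilon)A_j}\in(0,b_{j-1})\qquad(1\le j\le M).
\]
Then $A_{j-1}b_{j-1}-A_jb_j=\varepsilon A_j(b_{j-1}-b_j)$. So there is a distribution with signals $\ell_j=\varepsilon A_j$ for $1\le j\le M$ and $\ell_{M+1}=A_M$, such that $P_L(\ell>\ell_j)=b_j$ and $P_H(\ell>\ell_j)=A_jb_j$ for $j\le M$. Choose $\mu,\tau$ with $\kappa=1/\delta$ and $w=T/(1+\delta)$. Then $\kappa\ell_j=A_j/T$ for $j\le M$, $c<1$ and $\bar W=0$. We show that some equilibrium has $W>0$ if and only if $T$ is a product of the $A_j$, with repetitions allowed.

Suppose that $T=\prod_{i=1}^NA_{j(i)}$. Take $n=B=N$ and let player $i$ contribute exactly when $\ell>\ell_{j(i)}$. Then $t_i=\ell_{j(i)}$, so this is an equilibrium. It has $y/x=1/T$ and hence $W>0$.

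Conversely, take an equilibrium with $y/x<(1+\delta)/T$ and delete its followers, leaving $N$ players. By Lemma \ref{lem:mlr}, $\ell_{j(i)}\le t_i<\ell_{j(i)+1}$ for some $j(i)\le M$. Since $P_H(\ell\le\ell_M)\le\ell_M<\delta$, we get
\[
u_i\le\delta,\qquad 1-v_i\ge b_{j(i)}\ge\frac{1-\delta}{A_{j(i)}},\qquad y_i\ge\frac{A_{j(i)}\,x}{T}>\frac{A_{j(i)}\,y}{1+\delta}.
\]
Given success in state $L$, player $i$ contributes with probability $(1-v_i)y_i/y$. This is at least $1-2\delta$, so $E_L[D\mid D\le d]\le2\delta N$. It is also at most one, which gives $v_i\ge\frac12$ and $y\ge(1-\delta)x/T$. By Jensen's inequality, $(3/4)^N\ge E_L[2^{-D}]\ge y\,4^{-\delta N}$. As $x\ge(1-\delta)^N$,
\[
\frac{1-\delta}{T}\le\frac yx\le\Big(\frac{3\cdot4^{\delta}}{4(1-\delta)}\Big)^N\le\Big(\frac45\Big)^N .
\]
Hence $N\le5T$ and $E_L[D\mid D\le d]<\frac12$. But $v_i\ge\frac12$ implies $P_L(D=1)\ge P_L(D=0)$, so we must have $d=0$.

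Now $x/y=\prod_ir_i$, where $r_i=(1-u_i)/(1-v_i)\le A_{j(i)}$. Also $y/x=\kappa t_i/r_i\ge A_{j(i)}/(Tr_i)$. It follows that $x/y\le T$ and $A_{j(i)}<(1+\delta)r_i$, and so
\[
T-1<\frac xy\le\prod_iA_{j(i)}\le(1+\delta)^{5T}\,T<T+1 .
\]
Thus $T=\prod_iA_{j(i)}$.

If the active players share one strategy, all $j(i)$ coincide. Taking $(A_1,A_2,T)=(3,4,12)$ proves the first assertion. For the second we reduce from Exact Cover by 3-Sets, which asks whether a family of triples contains a partition of the ground set and is NP-complete \cite{GJ}. Label the elements, at least six in number, with the first primes. Let the $A_j$ be the products over the triples and let $T$ be the product of all labels. Then $T$ is a product of the $A_j$ exactly when a partition exists. The construction takes polynomial time.
\end{proof}

\subsection{Proofs for binary signals}

Fix $d$ and write $k=k_d$. Define
\[
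X_j=\Phi_d(j,u),\quad Y_j=\Phi_d(j,v),\quad \rho_j=Y_j/X_j,\quad U_j=cX_j-Y_j,\quad W_j=X_j-wY_j.
\]
Then $X_j-X_{j+1}=a(j)$ and $Y_j-Y_{j+1}=a(j)S(j)$, where
\[
a(j)=\binom jd u^{d+1}(1-u)^{j-d},\qquad S(j)=\lo^{-(d+1)}\,\hi^{\,d-j}.
\]
The sequence $a(j)$ vanishes for $j<d$, and is positive and log-concave for $j\ge d$. For $j\le d$ we have $\rho_j=1$. For $j\ge d$, $\rho_j$ is the $a$-weighted average of $S(j),S(j+1),\dots$, so $\rho_j<S(j)$ and $\rho_j$ decreases strictly to zero. Hence $k$ is finite and $k>d$. Also $U_{j+1}-U_j=a(j)(S(j)-c)>0$ for $d\le j<k$. In summary,
\begin{equation}\label{eq:signs}
U_0\le\dots\le U_{k-1}\le0,\qquad U_j<0\ \text{ for }j\le k-2,\qquad U_j>0\ \text{ for }j\ge k .
\end{equation}
By \eqref{eq:value}, $W_j\le\bar W$ for $j<k$.

A $\phi$-mixer behaves as a sincere player with probability $\phi$ and as a follower otherwise. So a committee $(s,m,\phi)$, made of $s$ sincere players and $m$ $\phi$-mixers, has value $E\,W_{s+\Bin(m,\phi)}$. Call it \emph{balanced} if $m\ge2$ and its mixers are indifferent on the low signal:
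\[
E\,U_{s+\Bin(m-1,\phi)}=0 .
\]
By \eqref{eq:signs}, a balanced committee has $U_s<0$ and $s+m\ge k+1$. Conversely, if $U_s<0$, exactly one $\phi\in(0,1)$ makes $(s,k+1-s,\phi)$ balanced. The case $s=0$ shows that $\phi_d$ is well defined.

\begin{lemma}\label{lem:structure}
In an equilibrium with $W>\bar W$, either $W\le W_k$ or the committee is balanced.
\end{lemma}
\begin{proof}
Since $y<cx$, Lemma \ref{lem:mlr} gives $t_i<\hi$, so high signals always contribute. Suppose that two players mix with different probabilities, and let $D'$ count the refusals of everyone else. Their indifference conditions give two distinct roots of the affine function
\[
\phi\mapsto cP_H(D'\le d)-P_L(D'\le d)+\phi\,\big[vP_L(D'=d)-cuP_H(D'=d)\big].
\]
So both coefficients vanish. The first gives $P_L(D'\le d)=cP_H(D'\le d)<1$. The support of $D'$ is an interval starting at zero, so it contains $d$. Lemma \ref{lem:mlr} now gives $P_L(D'=d)\ge cP_H(D'=d)>0$. As $v>u$, the second coefficient is positive, a contradiction.

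The committee therefore has the form $(s,m,\phi)$, and it is balanced if $m\ge2$. If $m=0$ then $U_{s-1}\le0<U_s$, so $s=k$. If $m=1$ then $U_s=0$, so $s=k-1$, and $W$ is an average of $W_{k-1}\le\bar W$ and $W_k$.
\end{proof}

\begin{lemma}\label{lem:shrink}
Let $(s,m,\phi)$ be balanced, with $s+m>k+1$ and value $W>\bar W$. Then the balanced committee $(s,m',\phi')$ with $s+m'=k+1$ has value $W'\ge W$.
\end{lemma}
\begin{proof}
Let $i$ be a mixer, let $q=\phi v$, and let $P$ be the law of $D_{-i}$ in state $L$. Refusals in state $H$ are distributed as refusals in state $L$ that are each kept independently with probability $\lo$. So, with $f(j)=\Phi_d(j,\lo)$, we have $x_i=\sum_jP(j)f(j)$. Indifference reads
\begin{equation}\label{eq:indiff}
\sum_{j\le d}P(j)=cx_i,\qquad\sum_{j>d}P(j)f(j)=(1-c)x_i .
\end{equation}
Let $h(j)=1-f(j+1)/f(j)$. This is nondecreasing, being the hazard rate of a log-concave (negative binomial) law. Accounting for the refusal of $i$ gives
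\begin{equation}\label{eq:G}
W=x_i(1-wc)+qG,\qquad G=(w-h(d))P(d)-\sum_{j>d}P(j)f(j)h(j).
\end{equation}
Since $W>\bar W$ we have $G>0$, and so $w>h(d)$. Equations \eqref{eq:indiff} and \eqref{eq:G} also hold for the smaller committee, whose quantities we mark with primes.

The ratio $g=P'/P$ is unimodal on $\{0,\dots,s+m-1\}$, and it is nonincreasing if $q'\le q$. To see this, first omit the sincere players. Then, until $g$ vanishes,
\[
\frac{g(j+1)}{g(j)}=\frac{m'-1-j}{m-1-j}\cdot\frac{q'(1-q)}{q(1-q')},
\]
which decreases in $j$ and is below one if $q'\le q$. Adding a sincere player to both committees replaces $g(j)$ by a weighted average of $g(j-1)$ and $g(j)$. This preserves both properties.

Let $\gamma=x_i'/x_i$ and $\Delta=P'-\gamma P$. By \eqref{eq:indiff},
\[
\sum_{j\le d}\Delta(j)=0,\qquad\sum_{j>d}\Delta(j)f(j)=0 .
\]
So the interval $\{g\ge\gamma\}$ meets both $\{j\le d\}$ and $\{j>d\}$. Hence $\Delta(d)\ge0$, and on $\{j>d\}$ the sequence $\Delta$ is first nonnegative and then negative. Consequently $\sum_{j>d}\Delta(j)f(j)\xi(j)\le0$ for every nondecreasing $\xi$. Taking $\xi=1/f$ gives $1-\gamma\le0$. Taking $\xi=h$ gives $G'\ge\gamma G$.

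Finally, $q'>q$. Otherwise $g$ is nonincreasing and $g(d)\ge\gamma$, so the first sum forces $g=\gamma$ on $\{j\le d\}$. The second then forces $g=\gamma$ everywhere, although $g(s+m-1)=0$. Now \eqref{eq:G} yields $W'\ge\gamma W\ge W$.
\end{proof}

It remains to treat committees of size $k+1$. For $0\le z\le k+1$ put
\[
\psi_z=W_k-W_{k+1-z},\qquad\chi_z=-z\,U_{k+1-z}.
\]
By \eqref{eq:signs}, $\chi_0=0$, $\chi_1<0\le\chi_2$, and $\chi_z>0$ for $z\ge3$.

\begin{lemma}\label{lem:ratio}
If $W_{k+1}>W_k$, then on $2\le z\le k+1$ we have $\psi_z>0$ and $\chi_z/\psi_z$ is nondecreasing.
\end{lemma}
\begin{proof}
Write $b=\hi>1$, $S=S(k)$ and $\alpha_j=a(k-j)$ for integers $j\le k$. The hypothesis says that $wS>1$. Let
\[
r=\frac{\rho_k}{S}=\frac{\sum_{j\le0}\alpha_jb^j}{\sum_{j\le0}\alpha_j}\in(0,1),
\]
\[
A_z=\sum_{j=1}^{z-1}\alpha_j,\qquad T_z=\sum_{j=1}^{z-1}\alpha_j(b^j-1),\qquad V_z=\sum_{j=1}^{z-1}\alpha_j(b^j-r).
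\]
Then $\psi_z=wST_z+(wS-1)A_z>0$ and $SV_z=Y_{k+1-z}-\rho_kX_{k+1-z}$. Therefore
\[
\frac{\chi_z}{\psi_z}=S\cdot\frac{\rho_{k+1-z}-c}{\rho_{k+1-z}-\rho_k}\cdot\frac{T_z}{\psi_z}\cdot\frac{zV_z}{T_z}.
\]
All factors are nonnegative. The first fraction is nondecreasing because $c>\rho_k$. The second is nondecreasing because $T_z/A_z$ is. We show the same for the third.

For $z\ge k-d+1$ both $V_z$ and $T_z$ are constant. Both vanish at $z=1$. It therefore suffices that the ratio of increments be nondecreasing on $1\le z\le k-d$. This ratio is
\[
\frac{(z+1)V_{z+1}-zV_z}{T_{z+1}-T_z}=rz+(1-r)\frac{z}{1-b^{-z}}+\beta_z,\qquad\beta_z=\frac{V_{z+1}}{\alpha_z(b^z-1)}.
\]
The first two terms increase, as $1-b^{-z}$ is concave and vanishes at zero. For the last, $\beta_1=(b-r)/(b-1)$, and for $1\le z<k-d$ direct substitution gives
\begin{equation}\label{eq:rec}
\beta_{z+1}-\beta_1=\frac{b^z-1}{b^{z+1}-1}\,C_z,\qquad C_z=\frac{\alpha_z}{\alpha_{z+1}}\,\beta_z-b(\beta_1-1).
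\end{equation}
By log-concavity $\alpha_j\alpha_2/\alpha_1\le\alpha_{j+1}$ for $j<0$, so
\[
\frac{\alpha_2}{\alpha_1}\,b\sum_{j<0}\alpha_j(1-b^j)\le\sum_{j\le0}\alpha_j(b-b^j).
\]
This says that $(\alpha_2/\alpha_1)\,b(1-r)\le b-r$, that is, $C_1\ge0$. Both $(b^z-1)/(b^{z+1}-1)$ and $\alpha_z/\alpha_{z+1}$ are nondecreasing in $z$. Induction in \eqref{eq:rec} now shows that $C_z$ and $\beta_z$ are nondecreasing.
\end{proof}

\begin{lemma}\label{lem:symmetrize}
A balanced committee $(s,m,\phi)$ with $s+m=k+1$ has value $W\le\max\{\bar W,W_k,W^*\}$, where $W^*$ is the value of the mixed committee.
\end{lemma}
\begin{proof}
The value is an average of $W_0,\dots,W_{k+1}$, so we may assume $W_{k+1}>W_k$. We may also assume $s\ge1$, and then $k\ge2$. Let $P$ and $P^*$ be the laws of $\Bin(m,1-\phi)$ and $\Bin(k+1,1-\phi_d)$, the numbers of mixers who behave as followers. Then
\[
W_k-W=\sum_zP(z)\psi_z,\qquad\sum_zP(z)\chi_z=-m(1-\phi)\,E\,U_{s+\Bin(m-1,\phi)}=0,
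\]
and likewise for $P^*$ and $W^*$.

The ratio $g=P/P^*$ is log-concave, with $g(k+1)=0$. If $g(2)\le g(1)$, then $g$ is nonincreasing from $1$ on, and $0=\sum_zP^*(z)(g(z)-g(1))\chi_z<0$, which is absurd. Hence $g(0)<g(1)<g(2)$.

Let $\gamma=g(0)$ and $\Delta=P-\gamma P^*$. There is $z_0\in\{3,\dots,k+1\}$ such that $\Delta(z)\ge0$ for $z<z_0$ and $\Delta(z)<0$ for $z\ge z_0$. By Lemma \ref{lem:ratio},
\[
\frac{\chi_{z_0}}{\psi_{z_0}}\sum_{z\ge2}\Delta(z)\psi_z\ \ge\ \sum_{z\ge2}\Delta(z)\chi_z=-\Delta(1)\chi_1\ \ge\ 0 .
\]
As $\chi_{z_0}>0$ and $\Delta(0)=\psi_1=0$, we get $\sum_z\Delta(z)\psi_z\ge0$. Equivalently,
\[
W\le(1-\gamma)W_k+\gamma W^* .
\]

It remains to check that $\gamma=\phi^m/\phi_d^{k+1}\le1$. Both $Z\sim\Bin(m-1,1-\phi)$ and $Z\sim\Bin(k,1-\phi_d)$ satisfy $E\,U_{k-Z}=0$. The ratio of the first law to the second is unimodal. If it exceeded one at zero, it would cross one only once, and the first law would be stochastically smaller, with more mass at zero. By \eqref{eq:signs} the two expectations would then differ. So $\phi^{m-1}\le\phi_d^k$, and $\phi^m\le\phi_d^{km/(m-1)}\le\phi_d^{k+1}$.
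\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:binary}]
Part 1 follows from Lemmas \ref{lem:structure}, \ref{lem:shrink} and \ref{lem:symmetrize}.

Each of the two committees is an equilibrium of the game played by its members alone. Indeed, the mixed one has $t_i=\lo$. The pure one has $t_i=\rho_{k-1}/\kappa\ge\lo$, and $t_i<\hi$ by Lemma \ref{lem:mlr}. By Theorem \ref{thm:general}, $\Theta$ is at least $1-\mu$, $\tp_d$ and $\tm_d$ for every $d$, and $\Theta>\theta_s$. If $\Theta=1-\mu$, the trivial equilibrium attains it. Otherwise $\Theta>\theta_0$, so $\Theta$ is attained, and by part 1 it equals some $\tp_d$ or $\tm_d$. That committee has $y<cx$, so Lemma \ref{lem:follow} lets us add any number of followers. This proves part 2.

Each committee has at least $d+1$ members, who refuse in state $L$ with a common probability $q\le v$. By \eqref{eq:value}, \eqref{eq:pivot} and the bound on atoms, its correctness is at most $\theta_0+(1-\mu)q/\sqrt{dq(1-q)}$. This proves part 3.
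\end{proof}

\subsection{Proof for participation}

\begin{proof}[Proof of Theorem \ref{thm:part}]
Trivial equilibria have $R=0$. In a non-trivial one, player $i$ contributes only if $\ell\ge t_i$, where $0<t_i\le1/\kappa$ and $y_i\le\kappa t_i$. So she pays with probability at most
\[
\mu P_H(\ell\ge t_i)+(1-\mu)\kappa t_iP_L(\ell\ge t_i).
\]
Since $(1-\mu)\kappa=\mu(1-\tau)/\tau$, this gives the upper bound for every $n$.

For the lower bound fix $t\le1/\kappa$ with $q_0=P_L(\ell<t)<1$, and apply Lemma \ref{lem:sym} with $q_0<q<q'$. If $v_i\le q_0$ then $y_i\ge\Phi_d(n-1,q_0)$, which tends to $1\ge\kappa t$. If $v_i>q_0$ then $t_i\ge t$, so $y_i\ge\kappa tx_i$. As $x_i\to1$, these equilibria satisfy
\[
\liminf_nR\ge\mu(1-\Lambda(q'))+(1-\mu)\kappa t(1-q').
\]
Let $q'\downarrow q_0$ and note that $1-\Lambda(q_0)=P_H(\ell\ge t)$.
\end{proof}

\end{document}
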